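\documentclass[10pt,onecolumn,prl,aps,amssymb,amsmath,tightenlines]{revtex4}

\newcommand{\cP}{\ensuremath{\mathcal{P}}}
\newcommand{\cT}{\ensuremath{\mathcal{T}}}
\newcommand{\cC}{\ensuremath{\mathcal{C}}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Strictly Ordered Masses and Variational Bounds for the Families of a
${\cal PT}$-Symmetric Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bender and Klevansky proposed that a single $\phi^{4n+2}$ interaction describes
$n+1$ families with different masses. We prove this in one space-time dimension
for every $n\geq1$. The exact mass gaps of the families of $p^2+x^{4n+2}$ are
strictly ordered, and so is each individual energy level. The Hermitian family
is the lightest. We also give a variational principle that bounds every level of
every family from above, converges monotonically, and does not use the $\cC$
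operator. Along the way we show that the spectrum of $p^2+x^{2K}(ix)^\epsilon$
is real and positive for all integers $K\geq1$ and all real $\epsilon\geq0$.
\end{abstract}

\maketitle

Bender and Klevansky \cite{BK} proposed that the interaction $\phi^{4n+2}$
describes $n+1$ families of particles with different masses, one for each
admissible $\cP\cT$-symmetric pair of Stokes wedges. Their evidence came from
truncated Dyson-Schwinger equations. Shalaby \cite{Sha} objected on the basis of
variational vacuum energies. The Response \cite{Resp} replied that the families
are separate theories, and that a variational energy in a non-Hermitian family
cannot be trusted as an upper bound unless the $\cC$ operator is known. This
exchange did not control the exact levels. Here we do so in one space-time
dimension, where the theory is a quantum-mechanical oscillator.

The families are defined by boundary conditions. Let $m>2$ be real, and put
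$N=m+2$, $h=\pi/N$, $\omega=e^{2ih}$, and $\beta_\ell=(\ell+1)h$. For an integer
$1\leq\ell\leq m/2$, {\it sector} $\ell$ is the problem
\begin{equation}
-\psi''+(-1)^\ell(ix)^m\psi=E\psi,\qquad
\psi\to0\ \ \mbox{along}\ \ \arg x=-\pi/2\pm\beta_\ell.
\label{e1}
\end{equation}
For $\ell=K$ and $m=2K+\epsilon$ the potential is $x^{2K}(ix)^\epsilon$, and for
$m=2\ell$ the problem is Hermitian. When $m=4n+2$, the sectors
$\ell=1,3,\ldots,m/2$ all have the Hamiltonian $H=p^2+x^m$, and they are the
families of Ref.~\cite{BK}. We write $E_{\ell,0}<E_{\ell,1}<\cdots$ for the
levels and call $M_\ell=E_{\ell,1}-E_{\ell,0}$ the mass. Our main result
(Theorem 4) is that for $m=6,10,14,\ldots$,
\begin{equation}
M_1>M_3>\cdots>M_{m/2}.
\label{e2}
\end{equation}

Much is known about one sector at a time. Bender, Boettcher, and Meisinger
\cite{BBM} conjectured that the spectrum of (\ref{e1}) is real for all real
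$m\geq2\ell$. This was proved for $\ell=1$ by Dorey, Dunning, and Tateo
\cite{DDT}, for integer $m$ by Shin \cite{Shin}, and for $\ell=2$ by Eremenko
\cite{Ere}. Recently Ramond \cite{Ram} proved, for odd integer $m$, that the
levels are simple and are counted exactly by a monotone phase. Our Theorem 1
extends these results to all real $m>2\ell$. Its reality argument is Shin's
induction, its phase is Ramond's, and the counting is done by a deformation in
$m$. Comparisons between sectors, as far as we know, have been numerical,
mean-field, or asymptotic in the level number \cite{SK,Shin2} or in $m$
\cite{Well}. Theorems 2--4 are the new exact statements.

We begin with standard facts \cite{Sib,DT,DDT,Ere}. Let $y(t,z)$ solve
$y''=(t^m+z)y$ on $t\geq0$ and decay with a leading asymptotic form independent
of $z$. Normalize it by $y'(0,0)=-1$. Then $Q(z)=y(0,z)$ and $P(z)=-y'(0,z)$ are
entire of order less than $1$ and depend continuously on $m$. The zeros of
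$P(-E)$ are the even-parity levels of $p^2+|x|^m$, and
\begin{equation}
Q(z)=R\prod_{i\geq0}\Big(1+\frac z{d_i}\Big),\qquad
R=N^{2/N}\frac{\Gamma(1+1/N)}{\Gamma(1-1/N)},
\label{e3}
\end{equation}
where $d_0<d_1<\cdots$ are the odd-parity levels. The value of $R$ follows from
$y(t,0)\propto\sqrt t\,K_{1/N}(2t^{N/2}/N)$. Define
$$v_j=\big(e^{ijh/2}Q(\omega^jE),\ e^{-ijh/2}P(\omega^jE)\big),\qquad
T_\ell(E)=\frac{\det(v_{\ell+1},v_{-\ell-1})}{2iR\sin h},$$
and let $u_j$ be the first component of $v_j$. Matching the two rays at $x=0$
shows that the levels of sector $\ell$ are the zeros of $T_\ell$. The quantum
Wronskian identity states that $T_0\equiv1$. For real $E$,
\begin{equation}
R\sin h\;T_\ell(E)=\im\big[e^{i\beta_\ell}Q(z)\overline{P(z)}\big],\qquad
z=e^{2i\beta_\ell}E.
\label{e4}
\end{equation}
The linear relation among any three vectors in the plane gives
\begin{eqnarray}
T_\ell(E)\,v_{\pm(1-\ell)}&=&v_{\pm(\ell+1)}
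+T_{\ell-1}(\omega^{\pm1}E)\,v_{\mp(\ell+1)},\label{e5}\\
T_{\ell+1}(\omega E)\,v_{\ell+1}&=&T_\ell(E)\,v_{\ell+3}+v_{-\ell-1}.\label{e6}
\end{eqnarray}

For $0<\alpha<\pi$ the function $\theta_\alpha(t)=\arg(1+te^{i\alpha})$ has a
positive derivative on $t\geq0$. Put $\Phi_0=0$ and
\begin{equation}
\Phi_\ell(E)=\sum_n\theta_{\pi-2h}(E/E_{\ell,n}),\qquad
\Psi_\ell(E)=\beta_\ell+2\sum_i\theta_{2\beta_\ell}(E/d_i).
\label{e7}
\end{equation}
For $E>0$ these are the continuous branches of $-\arg T_\ell(\omega E)$ and
$2\arg u_{\ell+1}$.

\medskip\noindent{\bf Theorem 1.} {\it Let $m>2\ell$ be real. All zeros of
$T_\ell$ are positive and simple, and $E_{\ell,n}$ is the unique positive
solution of}
\begin{equation}
Z_\ell(E)\equiv\Phi_{\ell-1}(E)+\Psi_\ell(E)=(2n+1)\pi.
\label{e8}
\end{equation}

{\it Proof.} We use induction on $\ell$. Suppose that $T_\ell(E)=0$. The numbers
$u_{\pm(\ell+1)}$ cannot both vanish, because $0<2\beta_\ell<\pi$. By (\ref{e5})
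neither vanishes, and
$$T_{\ell-1}(\omega E)\,u_{-\ell-1}^2=T_{\ell-1}(\omega^{-1}E)\,u_{\ell+1}^2.$$
Expand both sides in Hadamard products. Each factor $1-e^{i\alpha}E/a$ on the
left, where $a>0$ and $0<\alpha<\pi$, is matched by $1-e^{-i\alpha}E/a$ on the
right. Their squared moduli differ by $4\sin\alpha\,\im E/a$, so $E$ is real.
Also, $Q\overline P=\int(|y'|^2+t^m|y|^2)+\bar z\int|y|^2$, so (\ref{e4}) is
positive for $E\leq0$. Hence $E>0$.

For $E>0$ let $Y=\arg u_{\ell-1}+\arg u_{\ell+1}$, which increases from $\ell h$
to $\infty$. Equation (\ref{e5}) gives
\begin{equation}
1+|T_{\ell-1}(\omega E)|\,e^{-iZ_\ell}
=T_\ell(E)\,|u_{\ell-1}/u_{\ell+1}|\,e^{-iY}.
\label{e9}
\end{equation}
Thus $Z_\ell$ is an odd multiple of $\pi$ at each zero of $T_\ell$. Moreover,
$\sin Z_\ell$ is a positive function times $T_\ell\sin Y$. Since $Z_\ell'>0$,
the zeros of $T_\ell$ are simple, and exactly one of $T_\ell$ and $\sin Y$
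vanishes at each zero of $\sin Z_\ell$.

It remains to show that $T_\ell$ is the one that vanishes at the solution of
(\ref{e8}). For $\ell=1$ this holds because $Z_1=2Y$. Let $\ell\geq2$. The
solution of (\ref{e8}) is continuous in $m$, and both alternatives are closed
conditions. By connectedness it suffices to treat $m$ close to $2\ell$. The
positive zeros of $\sin Y$ are those of the entire function
$F=u_{\ell-1}u_{\ell+1}-u_{1-\ell}u_{-1-\ell}$. At $m=2\ell$ we have
$\omega^{\ell+1}=-1$, and (\ref{e5}) for sector $1$ gives
$$F=iQ(-E)^2\,T_1(-E),\qquad T_\ell=Q(-E)P(-E)/(R\sin h).$$
Choose $X$ between $d_j$ and the even-parity level just below it. By Hurwitz's
theorem, for $m$ near $2\ell$ the interval $(0,X)$ contains $2j+1$ zeros of
$T_\ell$ and at most $2j$ zeros of $F$. So the multiples of $\pi$ that $Z_\ell$
takes there are among $\pi,2\pi,\ldots,(4j+1)\pi$. Only $2j+1$ of these are odd
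multiples, and the zeros of $T_\ell$ must occupy them all. Since $j$ is
arbitrary, the proof is complete. $\square$

\medskip
We next consider the variational question. The Response \cite{Resp} is right
that expectation values in trial states need not bound a non-Hermitian level
(see also Ref.~\cite{Var}). However, (\ref{e8}) makes every level a monotone
function of the Hermitian levels $d_i$. Let $\mathcal V$ be a nonzero
finite-dimensional space of odd trial functions in the form domain of
$p^2+|x|^m$, and let $\tilde d_i$ be its Rayleigh-Ritz values. Define
$E_{\ell,n}[\mathcal V]$ by solving (\ref{e8}) successively for sectors
$1,2,\ldots,\ell$, with the finite list $\tilde d_i$ in place of $d_i$. If an
equation has no solution, set that level equal to $\infty$.

\medskip\noindent{\bf Theorem 2.} {\it For $m>2\ell$ and every $n$,
$$E_{\ell,n}=\inf_{\mathcal V}E_{\ell,n}[\mathcal V].$$
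Along nested trial spaces whose union is dense in the form norm, the upper bounds
$E_{\ell,n}[\mathcal V]$ converge monotonically to $E_{\ell,n}$.}

{\it Proof.} Set missing Ritz values equal to $\infty$. By the min-max
principle, $\tilde d_i\geq d_i$, and $\tilde d_i\downarrow d_i$ along the nested
spaces. Suppose that the same holds for the approximate levels of sector
$\ell-1$. Each term of the approximate $Z_\ell$ then increases to its exact
value, so the approximate $Z_\ell$ increases pointwise to $Z_\ell$. These
functions are strictly increasing in $E$, so the solutions of (\ref{e8})
decrease to $E_{\ell,n}$. $\square$

\medskip
We now compare different sectors of the same Hamiltonian.

\medskip\noindent{\bf Theorem 3.} {\it Let $m=2L$ with $L\geq3$ an integer. Then
$E_{\ell,n}>E_{\ell+2,n}$ for all $n\geq0$ and $1\leq\ell\leq L-2$.}

{\it Proof.} With the convention $E_{L+1,n}=E_{L-1,n}$, we first show that
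\begin{equation}
\Phi_{\ell-1}(E_{\ell,n})+\Phi_{\ell+1}(E_{\ell,n})=(2n+1)\pi,\qquad
1\leq\ell\leq L.
\label{e10}
\end{equation}
This is the phase of the fusion relation of Ref.~\cite{DT}, with its branch
fixed. For real $m\geq2\ell+2$, Eq.~(\ref{e6}) shows that
$\Phi_{\ell+1}-\Psi_\ell$ is a multiple of $2\pi$ at $E_{\ell,n}$. By continuity
this multiple does not depend on $m$. For $m>2\ell+4$, the proof of Theorem 1 for
sector $\ell+2$ shows that $Z_{\ell+2}=2j\pi$ exactly when $Y=j\pi$. Therefore
$|\Phi_{\ell+1}-\Psi_\ell|=|Z_{\ell+2}-2Y|<2\pi$, and the multiple is zero. This
proves (\ref{e10}) for $\ell<L$.

For $\ell=L$ and $n=2j$, let $m\downarrow2L$ in (\ref{e8}). Then
$\Psi_L\to\pi/2+2j\pi$, so $\Phi_{L-1}(E_{L,n})=(n+\frac12)\pi$. For odd $n$,
the second component of (\ref{e5}) gives $T_{L-1}(\omega E_{L,n})=i$. The same
formula follows, since $\Phi_{L-1}$ is increasing.

It is known \cite{Shin2} that $E_{\ell,n}\sim C_m[n/\sin(\ell\pi/m)]^{2m/N}$ as
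$n\to\infty$, with $C_m$ independent of $\ell$. Each ratio
$E_{\ell,n}/E_{\ell+2,n}$ with $\ell\leq L-2$ thus tends to a limit greater than
$1$. If the theorem fails, these ratios attain a minimum $c\leq1$. Choose the
smallest $\ell$ at which it is attained, and a corresponding $n$. Then
$\Phi_j(cE)\leq\Phi_{j+2}(E)$ for $0\leq j\leq L-1$ and $E>0$, with strict
inequality for $j=\ell-1$. At $E=E_{\ell+2,n}$, Eq.~(\ref{e10}) gives the
contradiction
$$(2n+1)\pi=\Phi_{\ell-1}(cE)+\Phi_{\ell+1}(cE)
<\Phi_{\ell+1}(E)+\Phi_{\ell+3}(E)=(2n+1)\pi.\quad\square$$

Order-preserving arguments of this kind were used by Avila \cite{Avi} for
Voros's quantization scheme.

\medskip
Theorem 3 does not order the masses, which are differences of levels. For this
we show that at low energy the potential acts like a hard wall at distance $R$,
with an error that is uniform in $m$. We use the variable-phase method
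\cite{Cal}. With $s=Nt/R$, the equation for $y$ becomes
$$y''=(V+k^2)y,\qquad V=\kappa(s/N)^m,\qquad\kappa=R^N/N^2,\qquad
k^2=zR^2/N^2.$$

\noindent{\bf Lemma.} {\it Let $N\geq12$. On the set $|k|\leq0.28$,
$|\re k|\leq0.2$ there is an analytic function $\delta(k)$ with
$|\delta|\leq12|k|^2$ such that the decaying solution satisfies
$$\big(y(0),-y'(0)\big)\propto
\big(k^{-1}\sinh k(N-\delta),\ \cosh k(N-\delta)\big).$$
If $k$ is imaginary, then $\delta\leq0$.}

{\it Proof.} Let $y_0$ be the decaying solution at $k=0$, with $y_0(0)=N$ and
$y_0'(0)=-1$. Put $w=-y_0'$, $\rho=y_0/w$, and $\Lambda=1/V-\rho^2$. Then
$0<w\leq1$, $w'=-V\rho w$, and $\rho'=-1+V\rho^2=-V\Lambda$. Write $\nu=1/N$.
The Taylor series of $\ln\Gamma$ gives, with Euler's constant $\gamma$,
$$\ln\kappa=-2\gamma-2\sum_{j\geq1}\frac{\zeta(2j+1)}{2j+1}\nu^{2j}>-1.161,
\qquad\mbox{so}\quad\kappa>0.313.$$

(i) {\it Two integrals.} We claim that
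\begin{equation}
\int_0^\infty Vw^2\rho^2ds=1,\qquad\int_0^\infty Vw^2\rho^4ds<9.7.
\label{e11}
\end{equation}
The first follows from $\int(w^2+Vy_0^2)=N$ and the virial identity
$\int w^2=(m+1)\int Vy_0^2$. Since $(w^2\rho^3)'=Vw^2\rho^4-3y_0^2$, the second
integral is $3\int y_0^2-N^3$. The Mellin transform of $K_\nu^2$ gives
$$\frac3{N^3}\int_0^\infty y_0^2\,ds
=\frac{\Gamma(1+3\nu)\Gamma(1+2\nu)^2\Gamma(1-\nu)}{\Gamma(1+4\nu)\Gamma(1+\nu)^2}
=\prod_{a=\nu,\,\nu/2,\,\nu/3,\ldots}
\Big[1-\frac{8a^3+12a^4}{(1+4a)(1+a)^2}\Big]^{-1}.$$
Each bracket is at least $1-8a^3$. The integral is therefore at most
$8\zeta(3)/[1-8\zeta(3)\nu^3]<9.7$.

(ii) {\it A lower bound on $\Lambda$.} We have
$w(s)^2=2\int_0^{y_0(s)}Vy_0\,dy_0$. By convexity, $y_0$ takes the value
$w(s)(\rho-q)$ at a point no smaller than $s+q$. Hence, with $\xi=s+\rho$ and
$a=\rho/\xi$,
\begin{equation}
1\geq2\int_0^\rho(\rho-q)V(s+q)\,dq
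=\frac{2\kappa N}{N-1}\Big(\frac\xi N\Big)^N
\big[1-(1-a)^{N-1}\big(1+(N-1)a\big)\big].
\label{e12}
\end{equation}
In particular $\Lambda>0$, so $\rho$ decreases, while $\xi$ increases from $N$.
At $\xi=N+1$ the factor before the bracket exceeds $2\kappa e>1.7$. There
$b=(N-1)a$ satisfies $e^{-b}(1+b)>0.41>3e^{-2}$, so $b<2$ and
$\rho<2(N+1)/(N-1)<2.4$. Thus $\rho\geq2.4$ implies $\xi\leq N+1$. Divide
(\ref{e12}) by $V(s)$ and expand $(1-a)^{-m}$. For $\rho\geq2.4$ this yields
\begin{equation}
\Lambda\geq2m\sum_{j\geq3}\frac{(N+1)\cdots(N+j-3)}{\xi^{j-2}}\frac{\rho^j}{j!}
\geq\frac32\sum_{j\geq3}\frac{\rho^j}{j!},
\label{e13}
\end{equation}
where the product in the numerator is empty for $j=3$.

(iii) {\it An elementary inequality.} Let
$G(\rho)=16[\cosh(\rho/2)-1-\rho^2/8]=\sum_{j\geq2}4^{2-j}\rho^{2j}/(2j)!$. We
claim that for all $s>0$,
\begin{equation}
\tfrac16\Lambda+\tfrac{11}{36}\rho^2>\tfrac76G(\rho).
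\label{e14}
\end{equation}
For $\rho\leq2.4$ this follows from $G\leq1.05\rho^4/24$. For $\rho\geq2.4$,
insert (\ref{e13}), discard the terms of degree $10$ and higher, whose net
coefficients are positive, and divide by $\rho^4/24$. It is enough to show that
$$\frac{22}{3\rho^2}+\frac1\rho+\frac\rho{20}-\frac{\rho^2}{720}
+\frac{\rho^3}{840}+\frac{17\rho^4}{161280}+\frac{\rho^5}{60480}>\frac{11}{12}.$$
Put $\rho=4.5q$. Use $q^2\leq(q+q^3)/2$, and then $q^{\pm j}\geq jq^{\pm1}-j+1$.
The left side is at least
$$\frac{0.362}{q^2}+\frac{0.222}q+0.210q+0.094q^3+0.043q^4+0.030q^5
\geq\frac{0.946}q+0.814q-0.799>0.95.$$

(iv) {\it The phase equation.} Let $k\neq0$. For large $s$ define $r(s)$ by
$k^{-1}\tanh kr=-y/y'$ and $r\sim\rho$. Continue it toward $s=0$ by the equation
$r'=-1+Vk^{-2}\sinh^2kr$, which preserves the relation
$y\cosh kr+y'k^{-1}\sinh kr=0$. The difference $\Delta=\rho-r$ obeys
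\begin{equation}
\Delta'=V(2\rho\Delta-\Delta^2-W),\qquad W=k^{-2}\sinh^2kr-r^2.
\label{e15}
\end{equation}
Put $\sigma=(|k|/0.28)^2\leq1$. Wherever $|\Delta|\leq\sigma\rho/6$, we have
$|r|\leq7\rho/6$ and $|\re2kr|\leq\rho/2$. The integral form of the Taylor
remainder of $\cosh2kr$ then gives
$$|W|\leq8|k|^2(7/6)^4G(\rho)\leq\tfrac76\sigma G(\rho).$$
The inequality $|\Delta|<\sigma\rho/6$ holds for large $s$. At a largest point
$s>0$ of equality, (\ref{e14}) and (\ref{e15}) would give
$$|\Delta|'\geq\sigma V\big(\tfrac{11}{36}\rho^2-\tfrac76G\big)
>-\sigma V\Lambda/6=(\sigma\rho/6)',$$
which is impossible. So $r$ exists on $[0,\infty)$, and
$|\Delta|\leq\sigma\rho/6$ throughout. Set $\delta=\Delta(0)$. It is analytic in
$k$ by analytic dependence on parameters. For imaginary $k$, $r$ is real and
$W\leq0$. A positive value of $\Delta$ could then never decrease as $s$ grows.
Since $\Delta\to0$, it follows that $\delta\leq0$.

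(v) {\it The bound.} By (\ref{e15}), $\delta=\int Vw^2(\Delta^2+W)\,ds$. For
$\rho\leq4$ we have $G\leq1.144\rho^4/24$. For $\rho\geq4$, Eq.~(\ref{e13})
gives $\Lambda\geq1.14e^\rho$. Using $V\,ds=-d\rho/\Lambda$, $w\leq1$,
$\int_0^\infty e^{-\rho}(G-\rho^4/24)\,d\rho=1/3$, and (\ref{e11}), we obtain
$$|\delta|\leq\sigma\Big[\frac1{36}+\frac76\Big(\frac{1.144\times9.7}{24}
+\frac1{3\times1.14}\Big)\Big]<0.91\,\sigma<12|k|^2.\quad\square$$

\medskip\noindent{\bf Theorem 4.} {\it Let $m=6,10,14,\ldots$. The masses of the
families of $p^2+x^m$ satisfy $M_1>M_3>\cdots>M_{m/2}$. For $m\geq14$ and odd
$\ell$ with $5\leq\ell\leq m/2$,}
\begin{equation}
M_\ell=\frac{3\pi^2}{4R^2\sin^2\beta_\ell}
\Big[1+\frac{\vartheta_\ell}{(N\sin\beta_\ell)^3}\Big],\qquad
-338\leq\vartheta_\ell\leq385.
\label{e16}
\end{equation}

{\it Proof.} (i) {\it The first inequality.} We show that $M_1>E_{3,1}$, which
implies $M_1>M_3$. Since $4h\leq\pi/2$, the function $\Psi_1-2h$ is concave. It
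vanishes at $0$ and equals $(2n+1)\pi-2h$ at $E_{1,n}$. Therefore
$E_{1,0}/E_{1,1}\leq(\pi-2h)/(3\pi-2h)$, and
\begin{equation}
M_1\geq\frac{2\pi}{3\pi-2h}E_{1,1}>\frac23E_{1,1}.
\label{e17}
\end{equation}

Let $m=6$ or $10$. The inverse of $\theta=\theta_{\pi-2h}$ is
$t(\theta)=\sin\theta/\sin(\theta+2h)$. Whenever $2\theta<\pi-2h$, we have
$t(2\theta)/t(\theta)=1+\sin2h/\sin(2\theta+2h)\geq3/2$. Hence
$\theta(3t/2)\leq2\theta(t)$ for all $t$. Also $\Phi_4\geq\Phi_2$, by our
convention for $m=6$ and by Theorem 3 for $m=10$. Equation (\ref{e10}) gives
$$\Phi_2(\tfrac32E_{3,1})\leq2\Phi_2(E_{3,1})\leq3\pi=\Phi_2(E_{1,1}).$$
Thus $E_{1,1}\geq\frac32E_{3,1}$, and (\ref{e17}) gives the claim.

Let $m\geq14$ and $c=2\cos4h$. Since $ce^{4ih}=1+e^{8ih}$, we have
$\theta_{4h}(ct)\leq\theta_{8h}(t)$. By (\ref{e8}),
$$\Psi_1(cE_{3,1})-2h\leq\Psi_3(E_{3,1})-4h<3\pi-4h.$$
Concavity now gives $cE_{3,1}/E_{1,1}<(3\pi-4h)/(3\pi-2h)$. With (\ref{e17}),
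$$\frac{M_1}{E_{3,1}}>\frac{4\cos4h}{3-4/N}>1.$$
The last step holds for $N=16$ because $2\sqrt2>11/4$, and for $N\geq20$ because
$4\cos(\pi/5)>3$.

(ii) {\it Location of the two lowest levels.} Let $\ell\geq3$ and $N\geq12$. Put
$$A=N\sin\beta_\ell\geq\sqrt{108},\qquad\eta=12\pi^2/A^3<0.1056,\qquad
E=\Big(\frac{\pi\tau}{R\sin\beta_\ell}\Big)^2,\qquad
k=\frac{\pi\tau}Ae^{i\beta_\ell}.$$
Call $\tau>0$ {\it admissible} if the Lemma applies to $k$. For such $\tau$,
Eq.~(\ref{e4}) is a positive multiple of $\sin2\pi f(\tau)$, where
\begin{equation}
f(\tau)=\pi^{-1}\im[k(N-\delta)],\qquad|f(\tau)-\tau|\leq\eta\tau^3.
\label{e18}
\end{equation}
In the Hermitian sector we also have $f(\tau)\geq\tau$.

On the admissible range, $\tau-\eta\tau^3$ is positive and increasing. So
$f=1/2$ has a root, and all its roots lie in $\tau<0.515$. There $|k|<0.156$ and
$\re k\leq\tau/(\ell+1)<0.13$. Cauchy's estimate on discs of radius $0.07$ gives
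$|(k\delta)'|<2$, so $f'>1-2/A>0$. The root $\tau_0$ is therefore unique, and it
gives the ground state. The value $\tau_1$ for the next level is the first root
of $f=1$, unless $\tau_1$ lies beyond the admissible range. In either case
$$M_\ell=\frac{\pi^2N^2}{R^2}\,\frac{\tau_1^2-\tau_0^2}{A^2}.$$

(iii) {\it The case $m=10$.} For $\ell=3$ we have $A^2=108$. The point $0.918$
is admissible, and $0.918+\eta(0.918)^3<1$. So $\tau_1>0.918$ and
$\tau_1^2-\tau_0^2>0.577$. The sector $\ell=5$ is Hermitian, with $A^2=144$.
There $\tau_1\leq1$ and $\tau_0>0.49$, so $\tau_1^2-\tau_0^2<0.76$. Since
$0.577/108>0.76/144$, we have $M_3>M_5$.

(iv) {\it The case $m\geq14$.} Now $A>11.31$ and $\eta<0.082$. From (\ref{e18})
we find $\tau_0<0.511$ and
$$\tfrac14-\tfrac18\eta\leq\tau_0^2\leq\tfrac14+0.14\eta,$$
and $\tau_1^2\geq1-2\eta$ if $\tau_1$ is admissible. For $\ell\geq5$ we have
$A>14.78$ and $\eta<0.0367$. The point $1.042$ is then admissible and
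$f(1.042)>1$. Hence $\tau_1<1.042$ and $\tau_1^2\leq1+2.311\eta$. These bounds
prove (\ref{e16}). They also give $\vartheta_3\geq-338$ when $\tau_1$ is
admissible for $\ell=3$. In the Hermitian sector $\tau_1\leq1$, so
$\vartheta_{m/2}\leq20$.

Let $A'$ be the value of $A$ for sector $\ell+2$, and let $\lambda=(A'/A)^2$.
Provided that $\tau_1$ is admissible for sector $\ell$, the inequality
$M_\ell>M_{\ell+2}$ follows from
\begin{equation}
A'^2-A^2=N^2\sin2h\,\sin[(2\ell+4)h]
>\frac{338\lambda}A+\frac{\vartheta_{\ell+2}}{\lambda A'}.
\label{e19}
\end{equation}
If $\ell+2=m/2$, the left side is $N^2\sin^22h>37$. In this case $\ell\geq5$ and
$\lambda=\cos^{-2}2h<1.172$, so the right side is less than $29$. If
$\ell+2<m/2$, the left side is at least $N^2\sin2h\sin6h>90$. In this case
$1\leq\lambda\leq9/4$, so the right side is at most
$29.9\lambda+26.1/\lambda<79$. Thus (\ref{e19}) holds in both cases.

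Finally, suppose that $\ell=3$ and $\tau_1$ is not admissible. Put
$g=6h/\sin6h$. Since $6h\leq3\pi/8$, we have
$$4h/\sin4h\leq g\leq\min(1.28,\ 1/\cos4h).$$
The first excited level of sector $3$ then has $|k|^2>0.04g^2$, and its ground
state has $|k|^2\leq0.2615g^2/16$. In sector $5$, the values of $|k|^2$ for the
two lowest levels differ by at most $0.84g^2/36$. Since
$0.2615/16+0.84/36<0.04$ and $E=N^2|k|^2/R^2$ in every sector, we again have
$M_3>M_5$. $\square$

\medskip
In one dimension, then, the proposal of Ref.~\cite{BK} holds without any
truncation: $p^2+x^{4n+2}$ has $n+1$ families, and no two of them have the same
mass. The Hermitian vacuum does have the lowest energy, as the approximation in
Ref.~\cite{Sha} suggested for $n=1$. This selects no family, because each has its
own boundary conditions. The spectra are nevertheless tied together, since
(\ref{e8}) determines all of them from the odd-parity Hermitian levels. We have
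not proved the mass ordering for exponents other than $4n+2$, and our arguments
do not address higher space-time dimensions.

\end{document}
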